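\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\CO{\mathcal O}\def\CP{\mathcal P}\def\CL{\mathcal L}\def\CR{\mathcal R}
\def\CI{\mathcal I}\def\CN{\mathcal N}\def\CT{\mathcal T}
\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\op}{Op}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{sp}

\title[The Cauchy problem at a hyperbolic fixed point]{Well-posedness and optimal bounds for the microlocal Cauchy problem at a hyperbolic fixed point}
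\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $(P-z)u=hv$, with incoming data, near an arbitrary hyperbolic fixed point of the principal symbol of a self-adjoint $h$-pseudodifferential operator. In the $C^\infty$ category and for $|\im z|\lesssim h|\ln h|$, we give a condition on $z$ which is necessary and sufficient both for uniqueness and for existence with arbitrary data. The exceptional set is identified modulo $\CO(h^\infty)$, with no non-resonance assumption. When the linearized flow is diagonalizable and $z=\CO(h)$, we compute the norm of the solution operator up to a constant factor, also near the exceptional set. All the Lyapunov exponents enter the answer.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation $(P-z)u=0$, and with its inhomogeneous version, microlocally near the origin of $T^*\R^d$. Here $P$ is a self-adjoint $h$-pseudodifferential operator with principal symbol
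\begin{equation}\label{p0}
p_0(x,\xi)=Ax\cdot\xi+\CO(|(x,\xi)|^3),
\end{equation}
and the eigenvalues $\nu_j$ of the real matrix $A$ have real parts $0<\lambda_1\le\dots\le\lambda_d$. Every hyperbolic fixed point has this form in suitable linear symplectic coordinates. The main example is the top of a barrier for $-h^2\Delta+V$, for which $A$ is diagonal. The trajectories tending to the origin in the future and in the past fill two Lagrangian manifolds $\Lambda_-$ and $\Lambda_+$. Given $u$ near $\Lambda_-\setminus\{0\}$, one asks whether it continues through the fixed point, whether it does so in only one way, and how large the continuation is.

In dimension one these questions were settled by B.~Helffer and J.~Sj\"ostrand \cite{HS} and by Y.~Colin de Verdi\`ere and B.~Parisse \cite{CP}. In higher dimension, for $A$ diagonal and $z=\CO(h)$, they were studied by J.-F.~Bony, S.~Fujii\'e, T.~Ramond and M.~Zerzeri \cite{BFRZ1}. In the $C^\infty$ category, these authors proved uniqueness at distance $h^N$ from a discrete set which they did not identify. They constructed the solution at distance $\delta h$ from
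\[
\Gamma_0(h)=\Big\{-ih\sum_j\nu_j\big(\alpha_j+\tfrac12\big);\ \alpha\in\N^d\Big\},
\]
for data vanishing near the strong stable manifold. This lattice approximates the barrier-top resonances of analytic potentials \cite{Sj}. Later they showed that uniqueness holds at distance $\delta h$ from $\Gamma_0(h)$, and located modulo $\CO(h^\infty)$ the resonances attached to its simple points \cite{BFRZ2}. They also proved that uniqueness is equivalent to a polynomial resolvent bound \cite{BFRZ3}.

Less is known about the size of the solution. On the real axis the cut-off resolvent has size $h^{-1}|\ln h|$ \cite{ABR,BBR}. Below the axis, the bound of \cite{BFRZ2} is an unspecified power of $h$. At regular trapping energies, S.~Dyatlov and A.~Waters \cite{DW} obtained a lower bound in terms of the largest Lyapunov exponent.

First, we characterize the families $z(h)$ for which the problem is well posed (Theorem~\ref{wp}). The fixed point and the data are arbitrary, and $z$ ranges over the whole strip $|\im z|\lesssim h|\ln h|$. Then we give matching upper and lower bounds for the solution when $z=\CO(h)$ and $A$ is diagonalizable over $\C$ (Theorem~\ref{sharp}). We do not treat the analytic category, and we do not extend the asymptotic expansion of the transition operator given in \cite{BFRZ1,ABR}.

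The proofs use a normal form in which the resonant terms are kept. These terms commute with a group of dilations, so that the propagator factorizes for logarithmic times. The normal form combines Birkhoff's procedure with the symplectic Sternberg theorem \cite{BLW}, as in the work of M.~Rouleux \cite{Ro} on the non-resonant classical case. The idea that an outgoing solution is a Lagrangian distribution, and hence obeys a transport equation, is taken from \cite{BFRZ2}, which follows \cite{HMV}.

Section~\ref{s2} contains the statements, and Section~\ref{s3} the description of the propagator. Uniqueness and existence are treated in Sections~\ref{s4} and~\ref{s5}, and the bounds in Section~\ref{s6}. The normal form is proved in the Appendix.

\section{Assumptions and main results}\label{s2}

\subsection{Microlocal terminology}
We write $\op$ for the Weyl quantization, $\hat u$ for the unitary semiclassical Fourier transform and $\|\cdot\|$ for the $L^2$ norm; see \cite{Zw} for the calculus. The parameter $h$ runs over a set accumulating at $0$. All functions are tempered, that is $\CO(h^{-N})$ in $L^2$ for some $N$. We say that $u=0$ microlocally in an open set $\Omega$ if $\op(\chi)u=\CO(h^\infty)$ for all $\chi\in C_0^\infty(\Omega)$. Throughout,
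\[
\zeta=z/h,\qquad \gamma=-\im\zeta,\qquad T_j=|\ln h|/\lambda_j,\qquad T_{d+1}=0 .
\]

\subsection{The geometrical setting}\label{geo}
Let $P=\op(p)$, where $p\sim\sum h^jp_j$ is a real symbol, bounded with all its derivatives, and $p_0$ satisfies \eqref{p0}. Subtracting a real multiple of $h$, we assume $p_1(0)=0$. Set
\[
L=\diag(\lambda_j),\qquad \sigma=\lambda_1/(4\lambda_d),\qquad \omega=\lambda_1\sigma^2/8 .
\]
By the real Jordan form we may suppose that $A=L+B$, where $B$ commutes with $L$, has imaginary spectrum, and $\|B+B^T\|\le\omega$. If $A$ is diagonalizable over $\C$, we take $B$ skew-symmetric.

A function is called \emph{invariant} if it is preserved by $\kappa_t(x,\xi)=(e^{tL}x,e^{-tL}\xi)$. If it is smooth, its Taylor coefficients along $\{x=0\}$ and along $\{\xi=0\}$ are quasi-homogeneous, hence polynomials. These expansions contain only the \emph{resonant} monomials $x^\alpha\xi^\beta$, $\lambda\cdot\alpha=\lambda\cdot\beta$.

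\begin{proposition}\label{nf}
There are real invariant functions $r_j\in C^\infty(\R^{2d})$, with $r_0=Bx\cdot\xi+\CO(|(x,\xi)|^3)$ and $r_1(0)=0$, such that $P$ is conjugate microlocally near $0$, by a microlocally unitary Fourier integral operator, to an operator with symbol $\sim Lx\cdot\xi+\sum h^jr_j$.
\end{proposition}

Fix $\eps>0$ small. We multiply $r_0-Bx\cdot\xi$ and the $r_j$, $j\ge1$, by a cutoff at scale $\eps$, equal to $1$ near the box $\{|x|,|\xi|\le8\eps\}$, and we keep the names $r_j$. Let $r\sim\sum h^jr_j$ be real and equal to $Bx\cdot\xi$ outside a compact set. From now on we replace $P$ by
\[
Q=Q_0+R,\qquad Q_0=\op(Lx\cdot\xi),\qquad R=\op(r),\qquad q_0=Lx\cdot\xi+r_0 .
\]
The function $r_0-Bx\cdot\xi$ vanishes on $\Lambda_-=\{x=0\}$ and on $\Lambda_+=\{\xi=0\}$, and its Hessian is $\CO(\eps)$. So for $\eps$ small the flows of $H_{r_0}$ and $H_{q_0}$ preserve $\Lambda_\pm$, and have Lipschitz constants at most $e^{\omega|t|}$ and $e^{(\lambda_d+\omega)|t|}$ respectively. Moreover
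\begin{equation}\label{mono}
H_{q_0}|x|\ge\tfrac12\lambda_1|x|,\qquad H_{q_0}|\xi|\le-\tfrac12\lambda_1|\xi| .
\end{equation}

Quantizing the Taylor series of the symbol of $Q$ term by term, we obtain $h\CL$, where $\CL=\sum_{j\ge0}h^j\CL_j$ is a formal series of differential operators with polynomial coefficients. They preserve the finite dimensional spaces
\[
\CP_\mu=\operatorname{span}\{x^\alpha;\ \lambda\cdot\alpha=\mu\}.
\]
We have $\CL_0=-i(X+\frac12\tr L)$ with $X=\partial_\xi q_0(x,0)\cdot\partial_x$. This operator is triangular with respect to the degree, so its eigenvalues on $\CP_\mu$ are the $-i\sum\nu_j(\alpha_j+\frac12)$ with $\lambda\cdot\alpha=\mu$. Choose matrices $M_\mu(h)\sim\sum h^j\CL_j|_{\CP_\mu}$ whose eigenvalues stay within distance $1$ of these numbers, and put
\[
\Gamma(h)=\bigcup_\mu h\spec M_\mu(h).
\]

\subsection{Main results}
Let $0<a\le\eps$ and $0<b<b'\le\eps$. We consider a neighborhood of the origin and its incoming collar,
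\[
\Omega=\{|x|<a,\ |\xi|<b'\},\qquad \Omega_-=\{|x|<a,\ b<|\xi|<b'\},
\]
and the problem
\begin{equation}\label{cp}
\left\{\begin{aligned}
&(P-z)u=hv&&\text{microlocally in }\Omega,\\
&u=u_0&&\text{microlocally in }\Omega_- .
\end{aligned}\right.
\end{equation}
The data are \emph{admissible} if $(P-z)u_0=hv$ microlocally in $\Omega_-$. In \cite{BFRZ1} one has $v=0$, and $u_0$ is given near a sphere of $\Lambda_-$. Ordinary propagation during a bounded time leads from one formulation to the other.

\begin{theorem}\label{wp}
Let $z=z(h)$ satisfy $|z|\le\frac12$ and $|\im z|\le C_0h|\ln h|$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every solution of \eqref{cp} with $u_0=v=0$ vanishes microlocally in $\Omega$.
\item[(ii)] The problem \eqref{cp} has a solution for all admissible data.
\item[(iii)] The problem \eqref{cp} has a solution for all admissible data with $v=0$.
\item[(iv)] There is $N$ such that, for $h$ small,
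\[
\dist(z,\Gamma(h))\ge h^N\qquad\text{and}\qquad -\im z\le Nh\,\frac{|\ln h|}{|\ln(h+|z|)|}.
\]
\end{enumerate}
\end{theorem}

The second inequality holds automatically for $z=\CO(h)$. Thus, in any disc $|z|\le Ch$, the set $\Gamma(h)$ is intrinsic modulo $\CO(h^\infty)$.

\begin{remark}\rm
Suppose that $A$ is diagonalizable. The scaling $x=\sqrt h\,y$ makes $M_\mu$ similar to the contribution of $Ax\cdot\xi$ plus $\CO(h^{1/2})$. Hence $\Gamma(h)=\Gamma_0(h)+\CO(h^{3/2})$ in such discs, and the distance $\delta h$ of \cite{BFRZ2} can be lowered to $Ch^{3/2}$. This exponent is optimal. For the symbol $x_1\xi_1+2x_2\xi_2+x_1^2\xi_2+x_2\xi_1^2$, the space $\CP_2$ gives the points $-\frac72ih\pm(1+i)h^{3/2}$.
\end{remark}

\begin{remark}\rm
Let $P=-h^2\Delta+V$ with $V\in C_0^\infty$, and let the trapped set at an energy $E_0>0$ be a single point, above a non-degenerate maximum of $V$. By \cite[Th\'eor\`eme 1, Corollaire 2]{BFRZ3}, there is no resonance where uniqueness holds, and a disc contains a resonance if uniqueness holds on its boundary but fails inside. So Theorem~\ref{wp} shows that for $|z-E_0|\le Ch$ the resonances coincide, as a set, with $E_0+\Gamma(h)$ modulo $\CO(h^\infty)$. This includes the multiple points of $\Gamma_0(h)$.
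\end{remark}

We turn to the size of the solution, for $|z|\le C_0h$. Define
\begin{gather*}
D(t)=\prod_{j=1}^d\min\big(1,(he^{\lambda_jt})^{-1/2}\big),\\
\CI=\int_0^{T_1}e^{\gamma t}D(t)\,dt,\qquad
\CI_0=\Big(\int_0^{T_d}e^{2\gamma t}dt\Big)^{1/2}+\int_{T_d}^{T_1}e^{\gamma t}D(t)\,dt,\\
\varpi=h^{-d/2}\sum_{\mu\le C_0}\big\|(M_\mu-\zeta)^{-1}e^{-iT_1(M_\mu-\zeta)}H_\mu\big\|,
\end{gather*}
where $H_\mu x^\alpha=h^{-|\alpha|}x^\alpha$ and $\CP_\mu$ carries any fixed norm. We set $\CN=\CI+\varpi$ and $\CN_0=\CI_0+\varpi$.

\begin{theorem}\label{sharp}
Assume that $A$ is diagonalizable over $\C$, that $|z|\le C_0h$ and that $\dist(z,\Gamma(h))\ge h^N$. There is $C>0$ such that the following holds for $h$ small.
\begin{enumerate}
\item[(a)] For all admissible data, \eqref{cp} has a solution with $\|u\|\le C(\CN_0\|u_0\|+\CN\|v\|)$.
\item[(b)] There are admissible data with $v=0$ and $\|u_0\|\le1$ for which every solution satisfies $\|u\|\ge\CN_0/C$. There are admissible data with $\|u_0\|+\|v\|\le1$ for which every solution satisfies $\|u\|\ge\CN/C$.
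\end{enumerate}
Moreover $\varpi\lesssim\CI_0$ when $\dist(z,\Gamma_0(h))\ge\delta h$, with $\delta>0$ fixed.
\end{theorem}

The function $\gamma t+\ln D(t)$ is concave, and it has slope $\gamma_k=\gamma-\frac12\sum_{j>k}\lambda_j$ on $[T_{k+1},T_k]$. This gives the next statement.

\begin{corollary}
In Theorem~\ref{sharp}, let $\gamma$ be fixed and $\dist(z,\Gamma_0(h))\ge\delta h$. The optimal constant $\CN_0$ is of order $1$ if $\gamma<0$, and of order $|\ln h|^{1/2}$ if $\gamma=0$. If $\gamma>0$, it is of order $h^{-\mathcal E(\gamma)}$, where
\begin{equation}\label{expo}
\mathcal E(\gamma)=\max_{1\le k\le d}\ \frac1{\lambda_k}\Big(\gamma-\frac12\sum_{j>k}(\lambda_j-\lambda_k)\Big).
\end{equation}
There is one more factor $|\ln h|$ exactly when $\gamma_k=0$ for some $k<d$ with $\lambda_k<\lambda_{k+1}$.
\end{corollary}

The term $k=d$ of \eqref{expo} is the analogue of the exponent in \cite{DW}. The exponent stated in the arXiv version of \cite[Theorem 2.5]{BFRZ1} is the integer part of the term $k=1$, plus one. The other terms cannot be omitted. For $\lambda=(1,10)$ and $\gamma=1$, that bound would read $\|u\|\lesssim h^3$, whereas $\mathcal E(1)=1/10$.

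\section{The propagator for logarithmic times}\label{s3}

Let $U(t)=e^{-itQ/h}$ and $U_0(t)=e^{-itQ_0/h}$, so that $U_0(t)u(x)=e^{-t\tr L/2}u(e^{-tL}x)$. All times are $\CO(|\ln h|)$, and all remainders are uniform in time. After a microlocal cutoff, our functions are polynomially bounded in each Schwartz seminorm, and the propagators preserve this property. By interpolation, a remainder $\CO(h^\infty)$ in $L^2$ on a ball is then $\CO(h^\infty)$ in every $C^k$.

\subsection{Localization}
Let $\CT:L^2(\R^d)\to L^2(\R^{2d})$ be the FBI isometry. We say that $u$ \emph{lives in} $K=K_h$ if $\CT u=\CO(h^\infty)$ in $L^2(\R^{2d}\setminus K)$. Then $u$ and $\hat u$ are $\CO(h^\infty)$ outside the $h^{2/5}$-neighborhoods of the two projections of $K$. Pseudodifferential operators of class $S_\delta$, $\delta\le\frac14$, enlarge $K$ by at most $h^{2/5}$.

For $F=Q$ or $R$, the symbol has bounded derivatives of order $\ge2$. Hence, for $|t|\le1$, the kernel of $\CT e^{-itF/h}\CT^*$ at $(\rho,\rho')$ is $\CO(h^{-d}\<h^{-1/2}|\rho-\rho'(t)|\>^{-\infty})$, where $\rho'(t)$ is the Hamiltonian trajectory from $\rho'$ \cite{Ta}. Call \emph{pseudo-orbit} a piecewise trajectory having a bounded number of jumps per unit time, each of length at most $h^{2/5}$. By iteration,
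\begin{equation}\label{po}
1_Y\CT e^{-itF/h}\CT^*1_{Y'}=\CO(h^\infty)\quad\text{if no pseudo-orbit of duration $t$ leads from $Y'$ to $Y$.}
\end{equation}
By \eqref{mono}, the pseudo-orbits of $Q$ satisfy, for $t\ge0$,
\begin{equation}\label{po2}
|x(t)|\ge e^{\lambda_1t/2}\big(|x(0)|-Ch^{2/5}\big),\qquad |\xi(t)|\le e^{-\lambda_1t/2}|\xi(0)|+Ch^{2/5}.
\end{equation}
In particular,
\begin{equation}\label{dep}
\text{if $w=\CO(h^\infty)$ on a ball $\{|x|\le\varrho\}$, so is $U(t)w$, $t\ge0$, on every smaller ball.}
\end{equation}

Let $\tau=\sigma T_d/4$, so that $e^{\lambda_d\tau}=h^{-\sigma/4}$.

\begin{lemma}\label{fact}
Let $f$ live in $\{|\xi|\le4\eps\}$, and put $W(s)=e^{-isR/h}U(\tau)f$. For $\tau\le t\le2T_1$,
\[
U(t)f=U_0(t-\tau)W(t-\tau)+\CO(h^\infty)\quad\text{on }\{|x|\le6\eps\}.
\]
On this ball, every derivative of $U(2T_1)f$ is $\CO(\|f\|)+\CO(h^\infty)$.
\end{lemma}

\begin{proof}
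We have $e^{-\lambda_1\tau/2}=h^{\sigma^2/2}$ and $e^{2\omega T_1}=h^{-\sigma^2/4}$. By \eqref{po}, $W(s)$ lives in $\{|\xi|=o(1)\}$, and we may suppose $\hat W$ supported in $\{|\xi|\le\eps\}$. If $\tilde r$ is the left symbol of $R$, then
\begin{multline*}
(hD_s+Q)U_0(s)W=(RU_0(s)-U_0(s)R)W\\
=\frac{e^{-s\tr L/2}}{(2\pi h)^{d/2}}\int e^{ie^{-sL}x\cdot\xi/h}\big(\tilde r(x,e^{-sL}\xi)-\tilde r(e^{-sL}x,\xi)\big)\hat W(\xi)\,d\xi .
\end{multline*}
For $|x|\le7\eps$, the two arguments of $\tilde r$ lie in the box and on the same orbit of $\kappa_t$. The terms in the expansion of $\tilde r$ are multiples of the $(D_x\cdot D_\xi)^kr_j$, which are invariant in the box. So the integral is $\CO(h^\infty)$, and the first claim follows from Duhamel's formula and \eqref{dep}. For $s\ge T_1$ the semiclassical frequencies of $U_0(s)W$ are at most $h$, and Bernstein's inequality gives the second claim.
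\end{proof}

\subsection{The transport equation}
A \emph{symbol} on a ball $\{|x|\le\varrho\}$, $\varrho\le6\eps$, is a family of functions bounded in every $C^k$ by one fixed power of $h$. On symbols, $h^{-1}Q$ acts as $\CL$ modulo $\CO(h^\infty)$. Let $\Pi_\mu w\in\CP_\mu$ be the part of weight $\mu$ of the Taylor series of $w$ at $0$, and let $\Pi=\sum_{\mu\le m}\Pi_\mu$. The $\CL_j$ commute with the $\Pi_\mu$. Furthermore
\begin{equation}\label{jet}
\Pi_\mu Qw=hM_\mu\Pi_\mu w+\CO(h^\infty)\quad\text{for any $w$ living in }\{|\xi|\le7\eps\}.
\end{equation}
Indeed, the left side involves only finitely many Taylor coefficients of $\tilde r$ along $\{x=0\}$. In the box, these are the polynomials which define $\CL$.

\begin{lemma}\label{tr}
Let $\gamma\le C$, and let $m$ be large enough. Modulo $\CO(h^\infty)$, $\CL-\zeta$ has a two-sided inverse $G$ on the symbols in $\ker\Pi$. It maps bounded families to bounded families, uniformly in $\zeta$. If also $\dist(z,\Gamma(h))\ge h^N$, then $\CL-\zeta$ is invertible on all symbols, with
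\[
(\CL-\zeta)^{-1}=\sum_{\mu\le m}(M_\mu-\zeta)^{-1}\Pi_\mu+G(1-\Pi).
\]
\end{lemma}

\begin{proof}
The $j$-th component of $\exp(-tX)$ belongs to $\CP_{\lambda_j}$, and by \eqref{mono} it is $\CO(e^{-\lambda_1t/2})$ on the ball. Since $\CP_{\lambda_j}$ has finite dimension, its derivatives obey the same bound. An element $w$ of $\ker\Pi$ vanishes at $0$ to an order $n\ge m/\lambda_d$. Hence $\|w\circ\exp(-tX)\|_{C^k}\le C_ke^{-n\lambda_1t/2}\|w\|_{C^{k+n}}$. For $m$ large,
\[
G_0w=i\int_0^\infty e^{i\zeta t-t\tr L/2}\,w\circ\exp(-tX)\,dt
\]
converges and inverts $\CL_0-\zeta$ on $\ker\Pi$, uniformly in $\zeta$. We take for $G$ a Borel sum of $\sum_k(-G_0(\CL-\CL_0))^kG_0$. Finally, the resolvent of a bounded matrix of fixed size is polynomially bounded in terms of the inverse distance to the spectrum.
\end{proof}

\section{Uniqueness}\label{s4}

Let $E=\re z$. We split the values of $h$ into the \emph{critical regime} $|E|\le h^{1/10}$ and the \emph{regular regime} $|E|>h^{1/10}$. Under (iv), $\gamma$ is bounded above in the critical regime. In the regular regime, $e^{\gamma t}$ is tempered for $0\le t\le T_z:=C|\ln(h+|z|)|$, and for $C$ large:
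\begin{equation}\label{exit}
\begin{gathered}
\text{no pseudo-orbit of duration $T_z$ from $\{|\xi|\le4\eps\}$ to $\{|x|\le6\eps\}$}\\
\text{meets $\{|q_0|\ge|E|/4\}$.}
\end{gathered}
\end{equation}
Indeed, by \eqref{po2} such a pseudo-orbit stays bounded, so $q_0$ varies along it by $\CO(h^{2/5}|\ln h|)$. At its endpoint, $|q_0|\lesssim|x||\xi|\lesssim e^{-\lambda_1T_z/2}+h^{2/5}$.

We fix $\Theta=\theta(hD)$, where $\theta\in C_0^\infty(\{|\xi|<b'\};[0,1])$ equals $1$ near $\{|\xi|\le b\}$.

\subsection{Proof of (iv)$\Rightarrow$(i)}
Let $u$ be a solution with zero data, and let $a''<a'<a$. Put $\tilde u=\Theta\chi(x)u$, where $\chi\in C_0^\infty(\{|x|<a\})$ equals $1$ near $\{|x|\le a'\}$. Then $(Q-z)\tilde u=\CO(h^\infty)$ on $\{|x|\le a'\}$. Since
\[
\tilde u-e^{i\zeta t}U(t)\tilde u=\frac ih\int_0^te^{i\zeta s}U(s)(Q-z)\tilde u\,ds,
\]
\eqref{dep} gives $\tilde u=e^{i\zeta t}U(t)\tilde u+\CO(h^\infty)$ on $\{|x|\le a''\}$, as long as $e^{\gamma t}$ is tempered.

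In the critical regime take $t=2T_1$. Then $\tilde u$ is a symbol by Lemma~\ref{fact}, and it is $\CO(h^\infty)$ on every smaller ball by Lemma~\ref{tr}. In the regular regime take $t=T_z$. Over this ball, $\tilde u$ is negligible in $\{|q_0|\ge|E|/4\}$ by \eqref{exit}. It is negligible in $\{|q_0|\le|E|/2\}$ by ellipticity in the class $S_{1/10}$. As $a''<a$ is arbitrary, (i) follows.

\subsection{Proof of (i)$\Rightarrow$(iv)}\label{nec}
If (iv) fails, one of the following occurs along a sequence $h\to0$:
\begin{enumerate}
\item[(A)] $\dist(\zeta,\spec M_\mu)=\CO(h^\infty)$ for a fixed $\mu$;
\item[(B)] $\gamma\,|\ln(h+|z|)|/|\ln h|\to+\infty$, and therefore $z\to0$.
\end{enumerate}
Indeed, if (B) never occurs, then $\dist(z,\Gamma(h))=\CO(h^\infty)$ along a sequence. This forces $z=\CO(h|\ln h|)$, so $\gamma$ is bounded and only finitely many $\mu$ matter. We work along the sequence, and set all functions equal to $0$ for the other values of $h$.

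In case (A), a normalized eigenvector of $M_\mu$, cut off outside a neighborhood of $\{|x|\le a\}$, is a nonzero solution which lives near $\Lambda_+$. So (i) fails.

In case (B) we use a Gaussian beam, as in \cite{DW}. Let $\varphi$ be the normalized coherent state at a point of $q_0^{-1}(E)$ which converges to a point other than the origin. By \eqref{po} and \eqref{mono}, $\<U(t)\varphi,\varphi\>=\CO(h^\infty)$ for $|t|\ge h^{1/3}$. For $t=\sqrt h\,s$, the quantity $e^{iEt/h}\<U(t)\varphi,\varphi\>$ is $\CO(\<s\>^{-2})$ and tends to a Gaussian $e^{-cs^2}$. Hence
\begin{equation}\label{beam}
\Big|\int_Ie^{i\zeta t}\<U(t)\varphi,\varphi\>\,dt\Big|\asymp\sqrt h
\end{equation}
for any interval $I\supset[-1,1]$ on which $e^{i\zeta t}$ is tempered. The same holds with $\bar\zeta$.

Center $\varphi$ at a point with $|x|=a/2$ and $|\xi|\lesssim|E|$. Let $T'=c|\ln(h+|z|)|$ with $c$ small, so that the backward pseudo-orbits of duration $T'$ remain in $\{|\xi|=o(1)\}$. With $t_1$ a large constant, put
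\[
u=\int_{-T'}^{t_1}e^{i\zeta t}U(t)\varphi\,dt .
\]
Then $(Q-z)u$ consists of two boundary terms. The one at $t_1$ lives in $\{|x|\ge2a\}$. The one at $-T'$ has norm $he^{-\gamma T'}=\CO(h^\infty)$. So $u$ is a solution with zero data, and it does not vanish in $\Omega$ by \eqref{beam}.

\section{Existence}\label{s5}

\subsection{Proof of (iv)$\Rightarrow$(ii)}
Let $f$ live in $\{|\xi|\le\varrho\}$, with $\varrho\le4\eps$. We construct $\CR f$, living in $\{|\xi|\le\varrho+o(1)\}$, such that
\[
(Q-z)\CR f=hf+\CO(h^\infty)\quad\text{on }\{|x|\le4\eps\}.
\]
The starting point is the identity $(Q-z)\,i\int_0^Te^{i\zeta t}U(t)f\,dt=hf-he^{i\zeta T}U(T)f$. In the critical regime we set
\begin{equation}\label{R}
\CR f=\chi(x)\Big(i\int_0^Te^{i\zeta t}U(t)f\,dt+e^{i\zeta T}(\CL-\zeta)^{-1}U(T)f\Big).
\end{equation}
Here $\chi\in C_0^\infty(\{|x|<6\eps\})$ equals $1$ on $\{|x|\le5\eps\}$, and $T$ is any time at which $U(T)f$ is a symbol. By Lemma~\ref{fact} we can take $T=2T_1$.

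In the regular regime we cut $f$ off to a bounded set and use a partition of unity of class $S_{1/10}$. This gives $f=f_1+f_2$, where $f_1$ lives in $\{|q_0-E|\le|E|/2\}$ and $f_2$ in $\{|q_0-E|\ge|E|/4\}$. For $f_2$ we use an elliptic parametrix. For $f_1$ we take $i\int_0^{T_z}e^{i\zeta t}U(t)f_1\,dt$, which works by \eqref{exit}.

Given admissible data, we cut them off near $\overline\Omega$ and put
\begin{equation}\label{sol}
u=(1-\Theta)u_0+\CR f,\qquad f=\Theta v+h^{-1}[Q,\Theta]u_0 .
\end{equation}
Then $(Q-z)u=hv$ microlocally in $\Omega$. The difference $u-u_0$ solves the homogeneous equation in $\Omega_-$ and vanishes near $\{|\xi|=b'\}$. By \eqref{mono}, every backward trajectory from $\Omega_-$ reaches that region without leaving $\Omega_-$. So $u=u_0$ in $\Omega_-$, by ordinary propagation of singularities. This proves (ii), and (ii)$\Rightarrow$(iii) is trivial.

\subsection{Proof of (iii)$\Rightarrow$(iv)}\label{src}
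To a function $f$ living in $\{|\xi|\le4\eps\}$ we attach the data
\begin{equation}\label{data}
v=f,\qquad u_0=i\int_0^{t_0}e^{i\zeta t}U(t)f\,dt .
\end{equation}
The constant $t_0$ is chosen so that $U(t_0)f$ lives in $\{|\xi|\le b/2\}$, which makes the data admissible. We call $f$ \emph{remote} if it lives in $\{\frac32\eps\le|\xi|\le4\eps\}$. In that case $v$ vanishes in $\Omega$ and can be replaced by $0$.

Suppose that $u$ solves \eqref{cp} with these data. Put $w=\Theta\chi u+(1-\Theta)u_0$, with $\chi$ as in Section~\ref{s4} for $a'=3a/4$. Then
\begin{equation}\label{glue}
(Q-z)w=hf+\CO(h^\infty)\ \text{ on }\{|x|\le a/2\},\qquad w\text{ lives in }\{|\xi|\le5\eps\}.
\end{equation}
It remains to find, in each case of Section~\ref{nec}, a remote $f$ for which \eqref{glue} is impossible.

In case (A), \eqref{jet} gives $(M_\mu-\zeta)\Pi_\mu w=\Pi_\mu f+\CO(h^\infty)$. So a normalized left eigenvector $\ell$ satisfies $\ell(\Pi_\mu f)=\CO(h^\infty)$. But
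\begin{equation}\label{mom}
\Pi_\mu f=(2\pi h)^{-d/2}H_\mu\sum_{\lambda\cdot\alpha=\mu}\frac{x^\alpha}{\alpha!}\int(i\xi)^\alpha\hat f(\xi)\,d\xi,
\end{equation}
and finitely many moments can be prescribed with a remote $f$ of comparable norm. We can therefore arrange $\ell(\Pi_\mu f)=1$, a contradiction.

In case (B), take $f=\varphi$, centered at a point of $q_0^{-1}(E)$ with $|\xi|=2\eps$ and $|x|\lesssim|E|$. Put $u^*=\int_{-t_1}^{T'}e^{i\bar\zeta t}U(t)\varphi\,dt$. This function lives in $\{|x|=o(1)\}$, and $(Q-\bar z)u^*$ lives in $\{|\xi|\ge6\eps\}$ because $e^{-\gamma T'}=\CO(h^\infty)$. Hence
\[
h\<f,u^*\>=\<w,(Q-\bar z)u^*\>+\CO(h^\infty)=\CO(h^\infty),
\]
which contradicts \eqref{beam}. Theorem~\ref{wp} is proved.

\section{The size of the solution}\label{s6}

We now assume that $B$ is skew-symmetric and that $|\zeta|\le C_0$. Let $\psi_t$ be the flow of the polynomial vector field which equals $-\partial_xr_0(0,\xi)$ in the box. It commutes with $e^{sL}$, and $e^{-tL}\psi_t$ is the flow of $H_{q_0}$ on $\Lambda_-$ in the box. The $j$-th component of the field has weight $\lambda_j$, so its nonlinear terms involve only the $\xi_k$ with $\lambda_k<\lambda_j$. Solving successively, we find
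\begin{equation}\label{psi}
\psi_t(\xi)_j=(e^{-tB^T}\xi)_j+\sum_{\lambda\cdot\beta=\lambda_j,\ |\beta|\ge2}\CO(\<t\>^C)\,\xi^\beta .
\end{equation}
Let $\Sigma_t=\psi_t(\{|\xi|\le5\eps\})$. When $k=0$, $k=d$ or $\lambda_k<\lambda_{k+1}$, we split the variables as $x=(x',x'')\in\R^k\times\R^{d-k}$, and the matrices accordingly.

\subsection{The dispersive estimate}
For large times the next bound has the form of the hyperbolic dispersion estimate of \cite{NZ}. The point is that it also covers the times between $T_d$ and $T_1$.

\begin{lemma}\label{disp}
Let $f$ live in $\{|\xi|\le4\eps\}$, with $\|f\|\le1$. For $0\le t\le2T_1$,
\[
\|U(t)f\|_{L^2(|x|\le6\eps)}\lesssim D(t).
\]
For $T_1\le t\le2T_1$ we have $U(t)f=U_0(t-T_1)w_t+\CO(h^\infty)$ on this ball, and all the derivatives of $w_t$ are $\CO(D(T_1))$.
\end{lemma}

\begin{proof}
We may assume $t\ge T_d$. Then $s=t-\tau$ satisfies $e^{-\lambda_1s}\le h^{2\sigma}$. So in Lemma~\ref{fact} we can replace $W(s)$ by $\chi(x/h^\sigma)W(s)$, where $\chi$ is a cutoff equal to $1$ near $0$. By \eqref{po}, this function lives at points $(x,\xi)$ with $|x|\lesssim h^\sigma$ which are endpoints of pseudo-orbits. These start in $\{|\xi|\le4\eps\}$, and follow $Q$ for a time $\tau$ and then $R$ for a time $s$.

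Run the two exact flows backward from $(0,\xi)$. We stay on $\Lambda_-$, and we arrive within $\CO(h^\sigma\<t\>e^{\omega t+\lambda_d\tau})=o(1)$ of the starting point. Hence $\xi\in e^{-\tau L}\Sigma_t$. It follows that, on the ball,
\begin{equation}\label{Wt}
U(t)f=U_0(t)W_t+\CO(h^\infty),\qquad W_t=1_{\Sigma_t}(hD)\,U_0(-\tau)\,\chi(x/h^\sigma)W(s).
\end{equation}

Let $k$ be the number of indices $j$ with $he^{\lambda_jt}<1$. By \eqref{psi}, $\psi_t$ is block triangular with orthogonal diagonal blocks. So the slices $\{\xi'';\ (\xi',\xi'')\in\Sigma_t\}$ have uniformly bounded volume. Suppose that $\hat W$ is supported in $\Sigma_t$. Plancherel's formula in $x'$ and the Cauchy--Schwarz inequality in $\xi''$ give $\sup_{x''}\|W(\cdot,x'')\|_{L^2(\R^k)}\lesssim h^{-(d-k)/2}\|W\|$. Therefore
\begin{equation}\label{bern}
\|U_0(t)W\|_{L^2(|x|\le6\eps)}\lesssim e^{-t\tr L''/2}h^{-(d-k)/2}\|W\|=D(t)\|W\| .
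\end{equation}
Finally, \eqref{psi} shows that $|e^{-T_1L}\xi|\lesssim h$ on $\Sigma_t$. The same argument with $k=0$ then bounds all the derivatives of $w_t=U_0(T_1)W_t$.
\end{proof}

\subsection{The upper bounds}
By Lemma~\ref{disp} we may take $T=T_1$ in \eqref{R}. The integral there is $\CO(\CI\|f\|)$. If $f$ lives in a fixed shell $\{c\le|\xi|\le4\eps\}$, then $\<U(t)f,f\>=\CO(h^\infty)$ for $|t|\ge C$, by \eqref{po2}. Expanding the square, we get
\[
\Big\|\int_0^{T_d}e^{i\zeta t}U(t)f\,dt\Big\|^2\lesssim\|f\|^2\int_0^{T_d}e^{2\gamma t}\,dt ,
\]
so in this case the integral in \eqref{R} is $\CO(\CI_0\|f\|)$.

Now consider the last term of \eqref{R}. The contributions of $G$ and of the weights $\mu>C_0$ are bounded by a multiple of $e^{\gamma T_1}D(T_1)\|f\|\lesssim\CI_0\|f\|$. By \eqref{jet}, $\Pi_\mu U(t)f=e^{-itM_\mu}\Pi_\mu f+\CO(h^\infty)$. Hence
\begin{equation}\label{polar}
\CR f=\chi\sum_{\mu\le C_0}(M_\mu-\zeta)^{-1}e^{-iT_1(M_\mu-\zeta)}\Pi_\mu f+\CO(\CI\|f\|),
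\end{equation}
with $\CI_0$ in place of $\CI$ when $f$ lives in a shell. By \eqref{mom}, the sum is $\CO(\varpi\|f\|)$. Since $[Q,\Theta]u_0$ lives in a shell, \eqref{sol} gives (a).

Lemma~\ref{disp} and \eqref{mom} also yield $h^{-d/2}\|e^{-iT_1M_\mu}H_\mu\|\lesssim D(T_1)$. This gives the last assertion of Theorem~\ref{sharp}.

\subsection{The lower bounds}
By uniqueness, any solution for the data \eqref{data} equals $\CR f$ in $\Omega$. Hence $\|u\|\ge\|\CR f\|_{L^2(|x|\le a/2)}-C\|f\|$. When $\CN_0$ or $\CN$ is bounded, the corresponding claim in (b) is witnessed by a WKB solution carried by $\Lambda_-$. So it suffices to bound $\|\CR f\|_{L^2(|x|\le a/2)}/\|f\|$ from below.

By \eqref{polar} and \eqref{mom}, some remote $f$ makes this ratio at least $c\varpi-C\CI_0$. It remains to reach $c\,\CI_0$ with a remote $f$, and $c\,\CI$ with a general $f$. We first approximate the evolution of suitable states. Define $\Psi_t$ by $\widehat{\Psi_tf}=\hat f\circ\psi_{-t}$.

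\begin{lemma}\label{lin}
Suppose that $\hat f$ is supported in $\{|\xi|\le4\eps\}$, and that $\|x^\alpha f\|\lesssim h^{(1/2+\sigma)|\alpha|}$ for $|\alpha|\le2$. Then, for $0\le t\le2T_1$,
\[
\|U(t)f-U_0(t)\Psi_tf\|_{L^2(|x|\le6\eps)}\lesssim h^\sigma D(t).
\]
\end{lemma}

\begin{proof}
Let $Q^\ell$ and $R^\ell$ be the quantizations of $x\cdot\partial_xq_0(0,\xi)$ and $x\cdot\partial_xr_0(0,\xi)$. On the Fourier side, their propagators transport half-densities along the corresponding flows on $\Lambda_-$. Since $r_0$ and $r_1$ vanish on $\Lambda_-$,
\[
\|(Q-Q^\ell)w\|=\|(R-R^\ell)w\|\lesssim\||x|^2w\|+h\||x|w\|+h^2\|w\|.
\]
Evolve $f$ by $Q^\ell$ up to time $\tau$, and by $R^\ell$ afterwards. At time $t$ the result is $w=U_0(\min(t,\tau))\Psi_tf$. By \eqref{psi} and the choice of $\tau$,
\[
\|x^\alpha w\|\lesssim\big(h^{1/2+3\sigma/4}|\ln h|^C\big)^{|\alpha|}\quad\text{for }|\alpha|\le2 .
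\]
By Duhamel's formula, $w$ differs by $\CO(h^\sigma)$ in $L^2$ from $U(t)f$ if $t\le\tau$, and from $W(t-\tau)$ if $t\ge\tau$. With Lemma~\ref{fact}, this settles the case $t\le T_d$.

For $t\ge T_d$ we also have $\|(1-\chi(x/h^\sigma))w\|\lesssim h^{1/2-\sigma}\le h^\sigma$, and $\widehat{\Psi_tf}$ is supported in $\Sigma_t$. So the function $W_t$ of \eqref{Wt} satisfies $\|W_t-\Psi_tf\|\lesssim h^\sigma$, and \eqref{bern} concludes the proof.
\end{proof}

\emph{Test functions.} Fix $k\ge1$ with $k=d$ or $\lambda_k<\lambda_{k+1}$. Let $\phi\ge0$ be a nonzero bump function with small support near $\eps e_1+2\eps e_d$. Let $g=\partial_{x'}^\alpha g_0$, where $g_0\in C_0^\infty(\{|x|<a/2\})$ and $|\alpha|=n$ is large. For $s\le T_k/2$, the matrices
\[
Y_s=\diag(h^{1/2}e^{sA'^T},1),\qquad Z_s=\diag(h^{1/2}e^{sA'},1)
\]
have norm at most $1$. We put
\[
\hat f_s=(\det Y_s)^{-1/2}\phi\circ Y_s^{-1},\qquad g_s=(\det Z_s)^{-1/2}g\circ Z_s^{-1}.
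\]
The function $f_s$ is remote if $k<d$, or if $k=d$ and $s=T_d/2$. It satisfies the hypothesis of Lemma~\ref{lin} if $s\ge T_d/4$. Both families are almost orthogonal:
\begin{equation}\label{orth}
|\<f_{s_1},f_{s_2}\>|+|\<g_{s_1},g_{s_2}\>|\lesssim e^{-\lambda_1|s_1-s_2|/2}.
\end{equation}

Let $K$ be a large constant. We consider pairs $s_1,s_2\le T_k/2$ with $s_1\ge T_d/4$ and $s:=s_1+s_2\ge T_{k+1}+K$. If $k<d$, we also require $s_2\ge T_d/2$. We claim that $g$ can be chosen, in a finite family depending only on $C_0$ and the geometry, so that
\begin{equation}\label{elt}
\<\CR f_{s_1},g_{s_2}\>=e^{i\zeta s}D(s)\,(c_\zeta+\vartheta)+\CO(h^\delta\CI),\qquad |\vartheta|\le|c_\zeta|/2 .
\end{equation}
Here $\delta>0$, and $c_\zeta$ is independent of $s_1,s_2$ and bounded away from $0$.

To prove this, use \eqref{R} with $T=T_1+\delta|\ln h|$, where $\delta$ is small. The polynomial part of the last term is orthogonal to $g_{s_2}$ if $n>m/\lambda_1$. On $\ker\Pi$, the operator $U_0(t)$ gains a factor $e^{-t\lambda_1m/\lambda_d}$. So for $m$ large, Lemma~\ref{disp} shows that the rest of this term is $\CO(h^\delta e^{\gamma T_1}D(T_1))$. In the integral, Lemma~\ref{lin} allows us to replace $U(t)$ by $U_0(t)\Psi_t$, at the cost $\CO(h^{\sigma-C_0\delta}\CI)$.

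Put $\varsigma=t-s$, $S=\frac12\tr L-i\zeta$ and $\tilde g(y)=\int e^{ix\cdot y}\overline{g(x)}\,dx$. A change of variables gives
\begin{gather*}
e^{i\zeta t}\<U_0(t)\Psi_tf_{s_1},g_{s_2}\>=(2\pi)^{-d/2}e^{i\zeta s}D(s)\,e^{-S\varsigma}\int\phi(\eta)\,\tilde g(y)\,d\eta,\\
y=h^{-1}Z_{s_2}^Te^{-tL}\psi_t(Y_{s_1}\eta).
\end{gather*}
Since $\psi_t$ commutes with the dilations, \eqref{psi} yields
\[
y'=e^{-\varsigma A'^T}\big(\eta'+\CO(h^{1/2}|\ln h|^C)\big).
\]
For fixed $\varsigma$ and $k<d$ we also have $|y''|\lesssim e^{-\lambda_{k+1}(\varsigma+K)}+o(1)$. Indeed, the components with $\lambda_j>\lambda_{k+1}$ are $\CO(h^{-1}e^{-\lambda_jt}|\ln h|^C)=o(1)$. For $\lambda_j=\lambda_{k+1}$, the monomials in \eqref{psi} involve only $\xi'$ and are $\CO(he^{\lambda_js_1})$. They contribute $\CO(|\ln h|^Ce^{-\lambda_j(\varsigma+s_2)})=o(1)$.

Now $|\tilde g(y)|\lesssim\min(|y'|^n,|y'|^{-n})$, and $\eta'$ stays away from $0$. For $n$ large, the integrand is therefore dominated by $Ce^{-|\varsigma|}$. The variable $\varsigma$ runs over $[-s,T-s]$. Letting $h\to0$ and $K\to\infty$, we obtain \eqref{elt} with
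\[
c_\zeta=i(2\pi)^{-d/2}\int H(y')\,\tilde g(y',0)\,dy',\qquad
H(y')=\iint e^{(\tr L'-S)\varsigma}\phi(e^{\varsigma A'^T}y',\eta'')\,d\varsigma\,d\eta'' .
\]

The function $H$ is not identically zero, because $\phi\ge0$ has small support. It is homogeneous under the group $e^{\varsigma A'^T}$. Suppose that $c_\zeta=0$ for all $g_0$ and all $|\alpha|=n$. Then the tempered functions $y'^\alpha H$ have Fourier transforms which vanish near $0$. Their span is stable under the group, so these transforms vanish everywhere, and $H=0$. This is a contradiction. Thus $c_\zeta\ne0$ for some $g$, and by continuity finitely many $g$ suffice for $|\zeta|\le C_0$. The claim is proved.

\emph{Conclusion.} On $[T_{k+1},T_k]$ we have $e^{\gamma s}D(s)=D_ke^{\gamma_ks}$, with $D_k=h^{-(d-k)/2}$. For two intervals $I_1,I_2$, put
\[
f=\int_{I_1}e^{(\gamma_k-i\re\zeta)s}f_s\,ds,\qquad \mathbf g=\int_{I_2}e^{(\gamma_k+i\re\zeta)s}g_s\,ds .
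\]
By \eqref{elt} and \eqref{orth},
\[
\frac{|\<\CR f,\mathbf g\>|}{\|f\|\,\|\mathbf g\|}\ge cD_k\Big(\int_{I_1}e^{2\gamma_ks}ds\int_{I_2}e^{2\gamma_ks}ds\Big)^{1/2}-\CO(h^\delta|\ln h|\,\CI)
\]
whenever the right side is positive. The error is negligible, since $\CI\lesssim|\ln h|^{1/2}\CI_0$. We make the following choices.
\begin{itemize}
\item For $k<d$, take $I_1=I_2=[(T_{k+1}+K)/2,T_k/2]$. Then $f$ is remote, and the main term is comparable to $\int_{T_{k+1}}^{T_k}e^{\gamma t}D(t)\,dt$.
\item For $k=d$, take the single remote function $f=f_{T_d/2}$ and $I_2=[K-T_d/2,T_d/2]$. The same computation gives a main term comparable to $(\int_0^{T_d}e^{2\gamma t}dt)^{1/2}$.
\item For $k=d$, take $I_1=[T_d/4,T_d/2]$. Take $I_2=I_1$ if $\gamma\ge0$, and $I_2=[K-T_d/4,K]$ if $\gamma<0$. The main term is comparable to $\int_0^{T_d}e^{\gamma t}dt$.
\end{itemize}
The best of the first two choices gives $c\,\CI_0$, and the best of the first and third gives $c\,\CI$. This ends the proof of Theorem~\ref{sharp}.

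\appendix
\section{The resonant normal form}

We prove Proposition~\ref{nf}. We use the symplectic Sternberg theorem \cite{BLW} in the following form. If two real $C^\infty$ functions have the same Taylor series at a critical point where their Hamiltonian field is hyperbolic, then a germ of $C^\infty$ symplectomorphism fixing this point carries one to the other.

\emph{Invariant realizations.} Every formal series of resonant monomials is the Taylor series of a smooth invariant function. To see this, write the series as $\sum_\mu a_\mu$, where $a_\mu$ has weight $\mu$ both in $x$ and in $\xi$. Define $[x]$ by $[e^{tL}x]=e^t$ for $|x|=1$, and $[0]=0$. Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$. The function $a_\mu\chi([x][\xi]/\epsilon)$ is smooth and invariant. Its derivative $\partial_x^\alpha\partial_\xi^\beta$ is $\CO([x]^{\mu-\lambda\cdot\alpha}[\xi]^{\mu-\lambda\cdot\beta})$, uniformly in $\epsilon$. So on compact sets its $C^k$ norm is $\CO(\epsilon^{\mu-k\lambda_d})$ when $\mu>k\lambda_d$, and Borel's argument applies.

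\emph{The principal symbol.} Consider the span of the monomials $x^\alpha\xi^\beta$ of a given degree with a given value of $\lambda\cdot(\alpha-\beta)$. The operator $H_{Ax\cdot\xi}$ preserves it, and its eigenvalues there have real part $\lambda\cdot(\alpha-\beta)$. It is therefore invertible on the non-resonant terms, and Birkhoff's procedure removes them from the Taylor series of $p_0$. We realize the remaining series as $Lx\cdot\xi+r_0$ with $r_0$ invariant, apply Sternberg's theorem, and quantize the resulting symplectomorphism. This does not change the value of the subprincipal symbol at the critical point. We truncate $r_0$ as in Section~\ref{geo}, and denote by $\Phi_t$ the flow of $H_{q_0}$.

\emph{The lower order terms.} Suppose that the symbol is normalized up to order $h^{j-1}$, and let $p_j$ be the next term. On formal series, $H_{q_0}$ preserves the non-resonant terms and is invertible on them. So there are an invariant function $r_j$ and a smooth function $f_0$, both real, such that $g=p_j-r_j-H_{q_0}f_0$ is flat at $0$. Cut $g$ off outside a neighborhood of the box. With a homogeneous partition of unity, write $g=g_++g_-$, where $g_\pm$ is flat on $\Lambda_\pm$. As in \cite[Proposition 1.2]{Ro}, put
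\[
f=f_0-\int_0^\infty g_+\circ\Phi_t\,dt+\int_0^\infty g_-\circ\Phi_{-t}\,dt .
\]
By \eqref{mono} and flatness, the derivatives of $g_\pm$ at $\Phi_{\pm t}(\rho)$ decay faster than any exponential. The derivatives of $\Phi_{\pm t}$ grow at most exponentially. So the integrals converge in $C^\infty$, and $H_{q_0}f=p_j-r_j$ near the box. In particular $r_1(0)=p_1(0)=0$.

After cutting off $f$, conjugation by the unitary operator $e^{ih^{j-1}\op(f)}$ replaces $p_j$ by $r_j$ near the box, and leaves the earlier terms unchanged. A Borel summation of these conjugations completes the proof.

\end{document}
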